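\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lemA}[thmA]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\SLE}{\operatorname{SLE}}
\newcommand{\LP}{\mathrm{LP}}
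\newcommand{\ud}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}

\title{Multichordal Schramm--Loewner evolution:\\ Semiclassical expansion to all orders and Gaussian fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The large deviation principle for multichordal $\SLE_\kappa$ determines its pure partition functions, as $\kappa\to0+$, up to a factor $\exp(o(1/\kappa))$. We determine them up to a factor $1+O(e^{-c/\kappa})$, for any number of curves and any link pattern. As predicted by steepest descent for Coulomb gas integrals, each one is given by the saddle-point series at a single critical point of the master function, namely the poles of the real rational function with that link pattern. The prefactor is the inverse square root of a Gaudin determinant. The expansion can be differentiated, which yields an expansion of the Loewner drift and a central limit theorem for the driving functions. The proof uses a tilt by the classical action and an escape estimate, and discards a loop term as Abuzaid, Healey and Peltola do for multiradial SLE.
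\end{abstract}

\tableofcontents

\section{Introduction}

The semiclassical limit $\kappa\to0+$ of multichordal Schramm--Loewner evolution, $\SLE_\kappa$, was identified by Peltola and Wang~\cite{PW24}. They proved a large deviation principle (LDP) under which the curves concentrate on the real locus of a rational function. They also found the limit of $\kappa\log\cZ_\alpha$, where $\cZ_\alpha$ is the pure partition function of a link pattern $\alpha$. This theory has since been carried to finer topologies and to other models~\cite{AP25,CHW26,AHP26}, always on the exponential scale. The present article concerns what lies beyond that scale.

The expected answer comes from conformal field theory. The partition functions are linear combinations of Coulomb gas integrals $\oint e^{\Phi(x,u)/\kappa}\ud u$; see~\cite{Dub06,FK15,KP16,FLPW24}. Informally, steepest descent suggests that
\begin{equation}\label{eq:informal}
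\cZ_\alpha(x)\quad\overset{\kappa\to0+}{\sim}\quad \mathrm{const}(\kappa)\;
\frac{e^{\Phi(x,\zeta)/\kappa}}{\sqrt{\det\partial_u^2\Phi(x,\zeta)}}\,\big(1+b_1(x)\kappa+b_2(x)\kappa^2+\cdots\big)
\end{equation}
for a critical point $\zeta$ of $\Phi(x,\cdot)$. Alberts, Byun, Kang and Makarov~\cite{ABKM24} used this heuristic to predict the exponent, which they then verified by deterministic methods. Series of this form were constructed for the Knizhnik--Zamolodchikov equations by Reshetikhin and Varchenko~\cite{RV95}, and they appear for degenerate Virasoro blocks in the work of Gaiotto and Witten~\cite{GW12}.

It is hard to justify~\eqref{eq:informal} from the integrals. There are Catalan many critical points, in general complex. The contours wind around singularities of the integrand, and their coefficients oscillate as functions of $e^{4\pi\mathrm i/\kappa}$. For one or two curves there are closed formulas, but for general link patterns, to our knowledge, even the boundedness of the prefactor was open. We prove~\eqref{eq:informal} to all orders, with its constant, by a probabilistic argument that avoids the global contours.

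\subsection{Setup and the expansion}

Fix $N\ge1$. Let $\fX_N=\{x\in\bR^{2N}:x_1<\dots<x_{2N}\}$, and let $\LP_N$ be the set of planar pairings of $\{1,\dots,2N\}$. Throughout, $0<\kappa\le8/3$ and
\[
h=\frac{6-\kappa}{2\kappa},\qquad \fc=\frac{(3\kappa-8)(6-\kappa)}{2\kappa}\le0 .
\]
For $\alpha\in\LP_N$ and $x\in\fX_N$, let $\gamma^1,\dots,\gamma^N$ be independent chordal $\SLE_\kappa$ curves in $\bH$ joining the points $x_j$ according to $\alpha$. The \emph{pure partition function} is~\cite{KL07,PWu19}
\begin{equation}\label{eq:Z}
\cZ_\alpha(x)=\prod_{\{a,b\}\in\alpha}|x_a-x_b|^{-2h}\;\bE\Big[\mathbf 1\{\text{the curves are disjoint}\}\,\exp\big(\tfrac{\fc}{2}\cL(\gamma)\big)\Big].
\end{equation}
Here $\cL(\gamma)=\int(\#\{i:\ell\cap\gamma^i\neq\emptyset\}-1)^+\,\mu^{\mathrm{loop}}_{\bH}(\mathrm d\ell)$, with the Brownian loop measure normalized as in~\cite{PW24}. Weighting the independent curves as in~\eqref{eq:Z} and normalizing gives \emph{multichordal} $\SLE_\kappa$.

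The \emph{master function}, for $u\in\bC^N$, is
\begin{equation}\label{eq:Phi}
\Phi(x,u)=2\sum_{i<j}\log(x_j-x_i)+8\sum_{r<s}\log(u_r-u_s)-4\sum_{r,j}\log(u_r-x_j).
\end{equation}
Its derivatives and $e^\Phi$ are single-valued. There is a real rational function $R_{\alpha,x}$ of degree $N+1$ with critical points $x_1,\dots,x_{2N}$ whose real locus joins them according to $\alpha$ (Theorem~\ref{thm:EG}). For $x$ in a dense open set, $R_{\alpha,x}(\infty)$ is not a critical value. The $N$ finite preimages $\zeta=(\zeta_1,\dots,\zeta_N)$ of this value then form a nondegenerate critical point of $\Phi(x,\cdot)$. The Hessian there is the \emph{Gaudin matrix}
\[
H_{rs}=\frac{8}{(\zeta_r-\zeta_s)^2}\quad(r\ne s),\qquad
H_{rr}=\sum_j\frac{4}{(\zeta_r-x_j)^2}-\sum_{s\ne r}\frac{8}{(\zeta_r-\zeta_s)^2}.
\]
Let $\Phi_{\ge3}$ be $\Phi(x,\cdot)$ minus its Taylor polynomial of degree two at $\zeta$. We set
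\begin{equation}\label{eq:EGB}
\begin{gathered}
E_\alpha=2^{-8N}e^{\Phi(x,\zeta)},\qquad G_\alpha=\det(H/32),\\
B_\alpha=\exp\Big(-\frac\kappa2\sum_{r,s}(H^{-1})_{rs}\,\partial_{u_r}\partial_{u_s}\Big)\,e^{\Phi_{\ge3}/\kappa}\,\Big|_{u=\zeta}.
\end{gathered}
\end{equation}
The last expression is a formal power series in $\kappa$ with constant term $1$, whose coefficients are rational in $(x,\zeta)$. For $N=1$ we have $E_\alpha=(x_2-x_1)^{-6}$ and $G_\alpha=(x_2-x_1)^{-2}$, and $B_\alpha$ is a numerical series $B_\bullet=1+\frac3{32}\kappa+\cdots$. Finally, put
\[
U_\alpha=-\log E_\alpha,\qquad A_\alpha=\sum_{k\ge0}a_{\alpha,k}\,\kappa^k:=G_\alpha^{-1/2}\,B_\alpha\,B_\bullet^{-N}.
\]

\begin{thm}\label{thm:main}
Let $N\ge1$ and $\alpha\in\LP_N$. The functions $E_\alpha$, $G_\alpha$ and $a_{\alpha,k}$ extend real-analytically to $\fX_N$, and $E_\alpha,G_\alpha>0$. For each compact $K\subset\fX_N$ there are $C,\eps_0>0$ such that $|a_{\alpha,k}|\le C^{k+1}k!$ on $K$ and the following holds. For every $\eps\in(0,\eps_0]$ and every multi-index $\beta$, there is $c>0$ with
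\begin{equation}\label{eq:main}
\sup_K\Big|\partial^\beta\Big(e^{U_\alpha/\kappa}\cZ_\alpha-\sum_{k\le\eps/\kappa}a_{\alpha,k}\,\kappa^k\Big)\Big|\le e^{-c/\kappa}
\qquad\text{for all small }\kappa .
\end{equation}
In particular, $A_\alpha$ is the asymptotic series of $e^{U_\alpha/\kappa}\cZ_\alpha$, and locally uniformly on $\fX_N$,
\[
\cZ_\alpha=E_\alpha^{1/\kappa}\,G_\alpha^{-1/2}\,\big(1+O(\kappa)\big).
\]
\end{thm}

Our treatment of the terminal point resembles the way in which Abuzaid, Healey and Peltola~\cite{AHP26} passed from finite to infinite time in the LDP for multiradial SLE. They view the interacting curves as a tilt of non-interacting ones and treat the neighborhood of the terminal point separately. There they discard the loop term, as $\fc\le0$ permits, and compensate for the loss by an escape estimate.

We compute the prefactor by induction on $N$. We grow one curve between two neighboring points and tilt its law by the classical action, as in WKB expansions for diffusions (cf.~\cite{FJ92}). The prefactor then satisfies a Feynman--Kac formula (Lemma~\ref{lem:FK}) whose terminal value is the prefactor for $N-1$ curves. Two facts make this formula usable. The formal series is analytic up to the collision of the two points, and reduces there to the series for $N-1$ curves (Proposition~\ref{prop:closing}). Discarding the loop term near the collision costs only a factor $e^{o(1/\kappa)}$ (Proposition~\ref{prop:apriori}), which the escape estimate absorbs (Proposition~\ref{prop:escape}).

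The functions $\cZ_\alpha$ span the M\"obius covariant solutions of the null-state equations with power-law growth~\cite{FK15,PWu19}. Theorem~\ref{thm:main} thus attaches one saddle point to each element of this basis, on the whole chamber $\fX_N$. We do not address whether $A_\alpha$ is Borel summable.

\begin{remark}
As a check, take $\alpha=\{\{1,2\},\{3,4\}\}$ and $x=(-b,-1,1,b)$ with $b=3+2\sqrt2$. Then $\zeta=\pm(b+2b/\sqrt3)^{1/2}$, $E_\alpha=3^62^{-22}b^{-6}$ and $G_\alpha=9/(128b^2)$, so that
\[
\cZ_\alpha(x)\sim(4b)^{-2h}\,\tfrac{2\sqrt2}{3}\,\big(\tfrac{729}{1024}\big)^{1/\kappa}.
\]
The cross-ratio is $1/2$, and the same asymptotics follow from the hypergeometric formula for two curves by Bailey's summation formula and Stirling's formula.
\end{remark}

\subsection{The Loewner flow and its fluctuations}

Fix an index $j$. Let $(g_t)$ be the chordal Loewner chain of the multichordal $\SLE_\kappa$ curve emanating from $x_j$, let $Y^j_t$ be its driving function, and set $Y^i_t=g_t(x_i)$ for $i\neq j$. The corresponding trajectory $(y_t)_{t<T_0}$ for the real locus of $R_{\alpha,x}$ solves $\dot y=\mathsf v(y)$, where
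\begin{equation}\label{eq:v}
\mathsf v^j=-\partial_jU_\alpha,\qquad \mathsf v^i=\frac2{x_i-x_j}\quad(i\ne j).
\end{equation}
Here $T_0$ is the time at which the arc from $x_j$ is completed.

\begin{cor}\label{cor:CLT}
Locally uniformly on $\fX_N$, together with all derivatives,
\begin{equation}\label{eq:drift}
\kappa\,\partial_j\log\cZ_\alpha=-\partial_jU_\alpha-\tfrac\kappa2\,\partial_j\log G_\alpha+O(\kappa^2).
\end{equation}
For $t_*<T_0$, the process $\kappa^{-1/2}(Y-y)$ converges in law, in the uniform topology on $[0,t_*]$, to the Gaussian process $\xi$ with $\xi_0=0$ and
\[
\mathrm d\xi_t=D\mathsf v(y_t)\,\xi_t\ud t+e_j\ud\mathsf B_t .
\]
Here $\mathsf B$ is a standard Brownian motion and $e_j$ is the $j$th coordinate vector.
\end{cor}

We prove Theorem~\ref{thm:main} and Corollary~\ref{cor:CLT} in Section~\ref{sec:proof}.

\section{The formal solution}\label{sec:formal}

This section is deterministic. We show that $e^{-U_\alpha/\kappa}A_\alpha$ is defined on all of $\fX_N$ and formally solves the null-state equations. We then describe what happens to it when a link closes.

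We say that a series $\sum f_k\kappa^k$ is \emph{of Gevrey type} on $X\subset\bR^{2N}$ if every point of $X$ has a complex neighborhood on which all $f_k$ are holomorphic, with $|f_k|\le C^{k+1}k!$. This class is closed under products, and under inversion if $f_0$ has no zeros. On a compact subset of $X$, Cauchy's estimates and $k!\le k^k$ give an $\eps_0>0$ such that
\begin{equation}\label{eq:gevrey}
|\partial^\beta f_k|\,\kappa^k\le C_\beta\,2^{-k},\qquad k\le\eps_0/\kappa .
\end{equation}

\subsection{Rational functions and saddle points}

\begin{thmA}[\cite{Gol91,EG02,EG11}]\label{thm:EG}
For $x\in\fX_N$ and $\alpha\in\LP_N$, there is a real rational function $R_{\alpha,x}$ of degree $N+1$ with critical points $x_1,\dots,x_{2N}$, such that $R_{\alpha,x}^{-1}(\bR\cup\{\infty\})\cap\bH$ consists of $N$ disjoint arcs pairing these points according to $\alpha$. Up to post-composition with M\"obius maps, it is unique, and these are all the rational functions of degree $N+1$ with these critical points. The class of $R_{\alpha,x}$ extends holomorphically in $x$ to a complex neighborhood of $\fX_N$.
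\end{thmA}

The last assertion holds because $|\LP_N|$ is the degree of the Wronski map, which is therefore unramified over $\fX_N$.

Let $R$ be a rational function of degree $N+1$ with distinct critical points $x_1,\dots,x_{2N}\in\bC$. We call $R$ \emph{regular} if $R(\infty)$ is not a critical value. Write $W(z)=\prod_j(z-x_j)$ and $Q(z)=\prod_r(z-u_r)$. When all the points $x_j,u_r$ are distinct,
\begin{equation}\label{eq:res}
\operatorname*{Res}_{z=u_r}\frac{W}{Q^2}=q_r\Big(\frac{W'}{W}-\frac{Q''}{Q'}\Big)(u_r)=-\frac{q_r}{4}\,\partial_{u_r}\Phi,
\qquad q_r:=\frac{W(u_r)}{Q'(u_r)^2}.
\end{equation}
A regular $R$ can be normalized so that $R(\infty)=\infty$ and $R'=W/Q^2$, with $u=\zeta$ its finite poles. A derivative has no residues, so $\zeta$ is a critical point of $\Phi(x,\cdot)$. Conversely, at any critical point the primitive of $W/Q^2$ is a regular rational function.

For a M\"obius map $m$, the function $R_{\alpha,x}\circ m^{-1}$ has finite critical points and is regular exactly when $m^{-1}(\infty)$ avoids the preimages under $R_{\alpha,x}$ of its critical values. We call such $m$ \emph{admissible}. Only finitely many values of $m^{-1}(\infty)$ are excluded. Hence the admissible maps form a connected open subset of $\mathrm{PSL}(2,\bC)$, which contains real maps arbitrarily close to the identity. In particular, the set of $x$ for which $R_{\alpha,x}$ is not regular is a proper real-analytic subset of $\fX_N$.

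\begin{lem}\label{lem:nondeg}
If $m$ is admissible, the critical point $\zeta$ associated with $R_{\alpha,x}\circ m^{-1}$ is nondegenerate.
\end{lem}

\begin{proof}
Denote the critical points of this rational function again by $x$. By Theorem~\ref{thm:EG}, it belongs to a holomorphic family parameterized by $x$, so its simple poles $\zeta(x)$ are holomorphic. Differentiating $\partial_u\Phi(x,\zeta(x))=0$ gives
\[
H\,\partial_x\zeta=\big(4(\zeta_r-x_j)^{-2}\big)_{r,j}.
\]
The matrix on the right has rank $N$. Indeed, a nonzero function $\sum_rc_r(z-\zeta_r)^{-2}$ has at most $2N-2$ finite zeros, so it cannot vanish at every $x_j$. Thus $H$ is invertible.
\end{proof}

Formulas~\eqref{eq:EGB} therefore define $E(R)$, $G(R)$ and $B(R)$ for each such $R$. Locally, these are holomorphic in the critical points, $E$ and $G$ have no zeros, and $B$ satisfies Gevrey bounds by Lemma~\ref{lem:saddle}.

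\subsection{Null-state equations and covariance}

The null-state operators are
\[
\cD_j=\frac\kappa2\,\partial_j^2+\sum_{i\ne j}\Big(\frac{2}{x_i-x_j}\,\partial_i-\frac{2h}{(x_i-x_j)^2}\Big),\qquad 1\le j\le 2N .
\]
The total-derivative identities in the next proof are standard~\cite{Dub06,KP20}. Applying such identities to a formal saddle-point integral is the method of~\cite{RV95}.

\begin{lem}\label{lem:cov}
The formal expression $\cW=E^{1/\kappa}G^{-1/2}B$ satisfies $\cD_j\cW=0$ for all $j$. Moreover, with $R=R_{\alpha,x}$, the quantities
\begin{equation}\label{eq:cov}
E(R\circ m^{-1})\prod_jm'(x_j)^3,\qquad G(R\circ m^{-1})\prod_jm'(x_j),\qquad B(R\circ m^{-1})
\end{equation}
do not depend on the admissible map $m$.
\end{lem}

\begin{proof}
Up to a factor independent of $x$, $\cW$ is the formal integral of $\omega=e^{\Phi/\kappa}$ at $\zeta$. By Lemma~\ref{lem:saddle}, a differential operator in $x$ annihilates $\cW$ if it maps $\omega$ to a sum of $u$-derivatives.

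List the points $x_i,u_r$ as $z_a$, with charges $\sigma_a=1$ and $\sigma_a=-2$ respectively. Then $\omega=\prod_{a<b}(z_a-z_b)^{2\sigma_a\sigma_b/\kappa}$ up to a constant. Summing over the points other than $x_j$, direct differentiation gives
\[
\Big(\frac\kappa2\partial_j^2+\sum_a\frac{2}{z_a-x_j}\partial_{z_a}\Big)\omega
=\omega\sum_a\frac{(2\sigma_a^2+4\sigma_a)/\kappa-\sigma_a}{(z_a-x_j)^2}.
\]
The numerator is $2h$ for $\sigma_a=1$ and $2$ for $\sigma_a=-2$. Hence $\cD_j\omega=-\sum_r\partial_{u_r}\big(2\omega/(u_r-x_j)\big)$, which proves the first claim.

For $n\in\{0,1,2\}$, put $\ell_n=\sum_jx_j^n\partial_j$ and $p_n=n\sum_jx_j^{n-1}$, with $p_0=0$. The expression
\[
(\ell_n+hp_n)\,\omega+\sum_r\partial_{u_r}(u_r^n\omega)
\]
vanishes for $n=0,1$. For $n=2$ it equals $(4/\kappa-1)(\sum_jx_j-2\sum_ru_r)\,\omega$. This too is a sum of $u$-derivatives: by~\eqref{eq:res} and the residue theorem,
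\[
\sum_r\partial_{u_r}(q_r\omega)=\Big(1-\frac4\kappa\Big)\,\omega\sum_r\operatorname*{Res}_{z=u_r}\frac W{Q^2}
=\Big(\frac4\kappa-1\Big)\Big(\sum_jx_j-2\sum_ru_r\Big)\,\omega .
\]
Thus $(\ell_n+hp_n)\cW=0$. Dividing by $\cW$ and comparing powers of $\kappa$, with $h=3/\kappa-1/2$, we get
\[
\ell_n\log E=-3p_n,\qquad \ell_n\log G=-p_n,\qquad \ell_nB=0 .
\]
So the quantities~\eqref{eq:cov} are locally constant in $m$. They are single-valued, and the set of admissible $m$ is connected.
\end{proof}

From now on, $E_\alpha(x)$, $G_\alpha(x)$ and $B_\alpha(x)$ denote the quantities~\eqref{eq:cov}. This extends~\eqref{eq:EGB} analytically to $\fX_N$, with $B_\alpha$ of Gevrey type, and the null-state equations persist by continuity. For real $m$, the set of poles is invariant under conjugation. Hence $E_\alpha>0$, $G_\alpha$ is real and nonzero, and $B_\alpha$ has real coefficients.

\subsection{Closing a link}

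Let $N\ge2$. Every $\alpha\in\LP_N$ contains a link $\{j,j+1\}$; fix one. We write $\hat\alpha$ and $\hat x$ for the pattern and the configuration with this link removed, and we set
\[
\delta=x_{j+1}-x_j .
\]
Let $\fX_N^j$ be obtained from $\fX_N$ by allowing $\delta=0$. We call $\{\delta=0\}\subset\fX_N^j$ \emph{the face}.

\begin{prop}\label{prop:closing}
The functions $\delta^6E_\alpha$ and $\delta^2G_\alpha$ extend real-analytically to $\fX^j_N$, and $B_\alpha$ extends to a series of Gevrey type on $\fX_N^j$. On the face they equal $E_{\hat\alpha}(\hat x)$, $G_{\hat\alpha}(\hat x)$ and $B_\bullet B_{\hat\alpha}(\hat x)$, respectively.
\end{prop}

\begin{proof}
Fix a point of the face, with $x_j=x_{j+1}=\chi$, and let $\hat R=R_{\hat\alpha,\hat x}$. We have $(m(x_{j+1})-m(x_j))^2=m'(x_j)m'(x_{j+1})\delta^2$ for every M\"obius map $m$. By~\eqref{eq:cov}, we may therefore apply a real M\"obius map close to the identity, and assume that $\hat R$ is regular and $\hat R(\chi)\ne\hat R(\infty)$. Normalize $\hat R(z)=z+O(1/z)$, and let $\hat\zeta$ be its finite poles.

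Write $u=(\hat u,x_j+\delta w)$. The charges of $x_j$, $x_{j+1}$ and $u_N$ add up to zero, so their total interaction with each other point vanishes at $\delta=0$. Up to a constant depending on the branches,
\begin{equation}\label{eq:split}
\Phi(x,u)+6\log\delta=\Phi(\hat x,\hat u)-4\log\big(w(1-w)\big)+\delta\,\Psi(x,\hat u,w),
\end{equation}
with $\Psi$ holomorphic near the chosen point and $(\hat u,w)=(\hat\zeta,\frac12)$. At $\delta=0$, the point $(\hat\zeta,\frac12)$ is a nondegenerate critical point of the right side, and the $w$-part has value $8\log2$ and second derivative $32$. By the implicit function theorem, this critical point continues holomorphically in $x$.

The Hessian determinant in $(\hat u,w)$ is $\delta^2$ times that in $u$. The series $B$ is invariant under affine changes of $u$, and it is multiplicative when the phase is a sum of functions of separate variables. Together with Lemma~\ref{lem:saddle}, this gives all the assertions for the critical point $\zeta$ just constructed.

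It remains to show that $\zeta$ belongs to $\alpha$ for real $x$ with small $\delta>0$. By local uniqueness, the set $\{\zeta_r\}$ is invariant under conjugation. The associated function
\[
R(z)=z-\sum_r\frac{q_r}{z-\zeta_r}
\]
is therefore real, and it has a link pattern by Theorem~\ref{thm:EG}. As $x$ tends to the chosen point, $q_N=O(\delta^2)$ and the other terms converge to those of $\hat R$. So $R\to\hat R$ away from $\chi$. The closed arcs of $\hat R$ avoid $\chi$ and contain no critical points other than their endpoints, which are simple. They thus persist under this perturbation. Hence the pattern of $R$ contains all links of $\hat\alpha$, and its last link must be $\{j,j+1\}$.
\end{proof}

Since $\fX_N$ is connected, induction on $N$ now gives $G_\alpha>0$. This proves the assertions of Theorem~\ref{thm:main} about the coefficients. We set
\[
S=U_\alpha-6\log\delta,\qquad \tilde A=\sum_k\tilde a_k\kappa^k:=A_\alpha/\delta .
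\]
By Proposition~\ref{prop:closing}, $S$ is analytic and $\tilde A$ is of Gevrey type on $\fX_N^j$, and
\begin{equation}\label{eq:face}
S=U_{\hat\alpha}(\hat x),\qquad \tilde A=A_{\hat\alpha}(\hat x)\qquad\text{on the face.}
\end{equation}
Lemma~\ref{lem:cov} says that $\tilde\cD(e^{-S/\kappa}\tilde A)=0$ formally, where
\[
\tilde\cD:=\delta^{2h}\,\cD_j\,\delta^{-2h}
=\frac\kappa2\partial_j^2+\frac{6-\kappa}{\delta}\,\partial_j+\sum_{i\ne j}\frac{2}{x_i-x_j}\,\partial_i-\sum_{i\ne j,j+1}\frac{2h}{(x_i-x_j)^2}.
\]
To separate the powers of $\kappa$, define
\begin{gather*}
\cV=-\frac12\partial_j^2S+\frac{\partial_jS}{\delta}+\sum_{i\ne j,j+1}\frac1{(x_i-x_j)^2},\\
\cP_0=\Big(\frac6\delta-\partial_jS\Big)\partial_j+\sum_{i\ne j}\frac2{x_i-x_j}\,\partial_i,\qquad
\cP_1=\frac12\partial_j^2-\frac1\delta\,\partial_j .
\end{gather*}
The next result shows that the factors $1/\delta$ cause no divergence in the potential or in the truncation error.

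\begin{lem}\label{lem:residual}
We have $e^{S/\kappa}\tilde\cD e^{-S/\kappa}=\cP_0+\kappa\cP_1+\cV$. On each compact $K\subset\fX_N^j$, the function $\cV$ is bounded. Moreover, for small $\eps>0$ the truncation $\tilde A^{[\eps]}=\sum_{k\le\eps/\kappa}\tilde a_k\kappa^k$ satisfies
\begin{equation}\label{eq:residual}
|\tilde A^{[\eps]}|\le C,\qquad \big|(\cP_0+\kappa\cP_1+\cV)\tilde A^{[\eps]}\big|\le C\,2^{-\eps/\kappa}\qquad\text{on }K\cap\{\delta>0\}.
\end{equation}
\end{lem}

\begin{proof}
The conjugated operator is $\cP_0+\kappa\cP_1+\cV$ plus $\kappa^{-1}$ times the function
\[
\frac12(\partial_jS)^2-\frac6\delta\,\partial_jS-\sum_{i\ne j}\frac{2\,\partial_iS}{x_i-x_j}-\sum_{i\ne j,j+1}\frac6{(x_i-x_j)^2}.
\]
This function vanishes, by the leading order of the formal equation and $\tilde a_0>0$. Multiplying it by $\delta$ gives $(6\partial_j+2\partial_{j+1})S=0$ on the face. By~\eqref{eq:face}, also $(\partial_j+\partial_{j+1})S=0$ there. So $\partial_jS$ vanishes on the face, and $\cV$ is analytic on $\fX^j_N$.

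The higher orders read $(\cP_0+\cV)\tilde a_k+\cP_1\tilde a_{k-1}=0$, with $\tilde a_{-1}=0$. The same argument gives $4\partial_j\tilde a_k=\partial_j\tilde a_{k-1}$ on the face, so every $\partial_j\tilde a_k$ vanishes there. By the mean value theorem in $x_{j+1}$, the function $\cP_1\tilde a_k$ is bounded on $K$ by the second derivatives of $\tilde a_k$ on a fixed larger compact set. With $n=\lfloor\eps/\kappa\rfloor$, we have
\[
(\cP_0+\kappa\cP_1+\cV)\tilde A^{[\eps]}=\kappa^{n+1}\cP_1\tilde a_n ,
\]
and~\eqref{eq:residual} follows from~\eqref{eq:gevrey}.
\end{proof}

\section{Estimates on the exponential scale}\label{sec:exp}

In this section we turn the known semiclassical limit into an upper bound that holds uniformly up to the face (Proposition~\ref{prop:apriori}).

\subsection{Partition functions and the minimal potential}

We use two groups of known results. The first concerns a fixed $\kappa$.

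\begin{lemA}[\cite{KL07,PWu19}]\label{lem:known}
The function $\cZ_\alpha$ is smooth and positive, and the following hold.
\begin{enumerate}
\item $\cD_j\cZ_\alpha=0$ for all $j$.
\item Let $\{j,j+1\}\in\alpha$, and let $\gamma$ be a chordal $\SLE_\kappa$ in $\bH$ from $x_j$ to $x_{j+1}$. Let $g$ map the unbounded component of $\bH\setminus\gamma$ conformally onto $\bH$, with $g(z)=z+o(1)$ at infinity. Then
\[
\delta^{2h}\cZ_\alpha(x)=\bE\Big[\prod_{i\ne j,j+1}g'(x_i)^h\;\cZ_{\hat\alpha}\big(g(\hat x)\big)\Big].
\]
\item Under multichordal $\SLE_\kappa$, the curve from any $x_j$ is driven, until it is completed, by $\mathrm dY^j=\sqrt\kappa\ud\mathsf B+\kappa\,\partial_j\log\cZ_\alpha(Y)\ud t$.
\end{enumerate}
\end{lemA}

The second concerns the limit. We write $I$ for the chordal Loewner energy, which is nonnegative and vanishes on hyperbolic geodesics.

\begin{thmA}[\cite{PW24} for 1 and 2; \cite{ABKM24} for 3]\label{thm:PW}
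Let $V_\alpha(x)$ be the minimum of
\[
\sum_{i=1}^NI(\gamma^i)+12\,\cL(\gamma)+6\sum_{\{a,b\}\in\alpha}\log|x_a-x_b|
\]
over disjoint simple chords joining the points $x_j$ according to $\alpha$.
\begin{enumerate}
\item $\kappa\log\cZ_\alpha(x)\to-V_\alpha(x)$ as $\kappa\to0+$, for every $x\in\fX_N$.
\item The minimizer consists of the arcs of $R_{\alpha,x}$. Until the arc from $x_j$ is completed, its Loewner flow satisfies $\dot y^j=-\partial_jV_\alpha(y)$ and $\dot y^i=2/(y^i-y^j)$ for $i\ne j$.
\item If $R_{\alpha,x}$ is regular, then
\[
-\partial_jV_\alpha(x)=\sum_{i\ne j}\frac{2}{x_j-x_i}-\sum_r\frac4{x_j-\zeta_r}.
\]
\end{enumerate}
\end{thmA}

The sum of the null-state operators is elliptic, an observation used in~\cite{FK15}. We apply it on the length scale $\kappa$.

\begin{lem}\label{lem:harnack}
For each compact $K\subset\fX_N$ and each multi-index $\beta$, we have $|\partial^\beta\cZ_\alpha|\le C\kappa^{-|\beta|}\cZ_\alpha$ on $K$ for all small $\kappa$.
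\end{lem}

\begin{proof}
Fix $x\in K$, and let $\varphi(z)=\cZ_\alpha(x+\kappa z)$ for $|z|<1$. The equation $\kappa\sum_j\cD_j\cZ_\alpha=0$ takes the form $\frac12\Delta\varphi+b\cdot\nabla\varphi+q\varphi=0$. Since $2h\kappa=6-\kappa$, the coefficients $b,q$ and all their derivatives are bounded uniformly in $x\in K$ and small $\kappa$. As $\varphi>0$, Harnack's inequality and interior Schauder estimates~\cite{GT01} give $|\partial^\beta\varphi(0)|\le C\varphi(0)$.
\end{proof}

\begin{lem}\label{lem:uniform}
We have $V_\alpha=U_\alpha$, and $\kappa\log\cZ_\alpha\to-U_\alpha$ locally uniformly on $\fX_N$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:harnack}, the functions $\kappa\log\cZ_\alpha$ are locally Lipschitz uniformly in $\kappa$. So the convergence in Theorem~\ref{thm:PW} is locally uniform, and $V_\alpha$ is locally Lipschitz. Since $\zeta$ is a critical point, part~3 of that theorem says that $\nabla V_\alpha=\nabla U_\alpha$ on the regular set, which has full measure. Thus $V_\alpha-U_\alpha$ is constant.

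The constant is zero for $N=1$. For $N\ge2$, let $x$ tend to a point of the face with $\hat x$ fixed. Deleting a chord shows that $V_\alpha-6\log\delta\ge V_{\hat\alpha}(\hat x)$. In the other direction, add the semicircle over $[x_j,x_{j+1}]$ to the minimizer for $\hat\alpha$. The semicircle has zero energy. The mass of the loops meeting both it and another chord tends to zero by dominated convergence, because each loop has positive distance from $\bR$. Hence $V_\alpha-6\log\delta\to V_{\hat\alpha}(\hat x)$. We conclude by~\eqref{eq:face} and induction.
\end{proof}

\subsection{A bound up to the terminal point}

Let $N\ge2$ and $\{j,j+1\}\in\alpha$. Define $F$ and $f$ on $\fX_N^j$ by
\[
F=\begin{cases}\delta^{2h}\cZ_\alpha(x),&\delta>0,\\ \cZ_{\hat\alpha}(\hat x),&\delta=0,\end{cases}
\qquad\qquad f=e^{S/\kappa}F .
\]
For $\delta>0$ we have $f=\delta^{-1}e^{U_\alpha/\kappa}\cZ_\alpha$, so our aim is to compare $f$ with $\tilde A$.

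\begin{prop}\label{prop:apriori}
For every compact $K\subset\fX_N^j$, we have $\limsup_{\kappa\to0+}\kappa\log\sup_Kf\le0$.
\end{prop}

\begin{proof}
Removing the curve of the link $\{j,j+1\}$ can only decrease $\cL$ and enlarge the event in~\eqref{eq:Z}. Since $\fc\le0$, it follows that
\[
F(x)\le\cZ_{\hat\alpha}(\hat x),\qquad x\in\fX^j_N .
\]
Fix $\eta>0$. By~\eqref{eq:face}, there is $\delta_0>0$ such that $S(x)\le U_{\hat\alpha}(\hat x)+\eta$ on $K\cap\{\delta\le\delta_0\}$. On this set, Lemma~\ref{lem:uniform} for $\hat\alpha$ gives $\kappa\log f\le2\eta$ for small $\kappa$. The set $K\cap\{\delta\ge\delta_0\}$ is compact in $\fX_N$, and there Lemma~\ref{lem:uniform} for $\alpha$ gives the same bound.
\end{proof}

\section{Escape estimate and the full expansion}\label{sec:proof}

We now compare $f$ with the formal solution along a random Loewner flow that stays close to the classical one. In the first two subsections, $N\ge2$ and $\{j,j+1\}\in\alpha$.

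\subsection{Tilting by the classical action}

Fix $x^0\in\fX_N$, and let $(y_t)_{t<T_0}$ be the Loewner flow of the arc of $R_{\alpha,x^0}$ from $x^0_j$ to $x^0_{j+1}$. By Theorem~\ref{thm:PW} and Lemma~\ref{lem:uniform}, it is an integral curve of the vector field~\eqref{eq:v}, which equals $\cP_0$. The arc is bounded and meets $\bR$ only at its endpoints. So $T_0<\infty$, and as $t\uparrow T_0$ the coordinates $y^j,y^{j+1}$ merge while all other gaps stay positive. Thus $y$ extends continuously to $[0,T_0]$, with $y_{T_0}$ on the face.

We use the maximum norm on $\bR^{2N}$. Choose $r>0$ so small that
\[
K=\{x\in\bR^{2N}:\ \delta\ge0,\ \operatorname{dist}(x,y[0,T_0])\le r\}
\]
is a compact subset of $\fX^j_N$.

For $x$ near $x^0$, let $\bP$ be the law of a single chordal $\SLE_\kappa$ from $x_j$ to $x_{j+1}$, parameterized by half-plane capacity. By the coordinate change of~\cite{SW05}, its driving function $Y^j$ and the points $Y^i_t=g_t(x_i)$ satisfy
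\[
\mathrm dY^j_t=\sqrt\kappa\ud\mathsf B_t+\frac{6-\kappa}{\delta_t}\ud t,\qquad
\mathrm dY^i_t=\frac{2\ud t}{Y^i_t-Y^j_t}\quad(i\ne j),
\]
where $\delta_t=Y^{j+1}_t-Y^j_t$. This holds until the finite time $T$ at which the curve is completed and $Y$ reaches the face. Let $\tau$ be the minimum of $T$, of $T_0+1$, and of the first time at which $\operatorname{dist}(Y_t,y[0,T_0])=r$.

\begin{lem}\label{lem:FK}
There is a probability measure $\bQ$, with a $\bQ$-Brownian motion $\tilde{\mathsf B}$, such that
\begin{equation}\label{eq:tiltedSDE}
\mathrm dY^j_t=\sqrt\kappa\ud\tilde{\mathsf B}_t+\Big(\frac{6-\kappa}{\delta_t}-\partial_jS(Y_t)\Big)\ud t,\qquad t<\tau,
\end{equation}
and, with $\Lambda_t=\exp\int_0^t\cV(Y_s)\ud s$,
\begin{equation}\label{eq:FK}
f(x)=\bE_{\bQ}\big[\Lambda_\tau\,f(Y_\tau)\big].
\end{equation}
\end{lem}

\begin{proof}
Put $\Pi_t=\prod_{i\ne j,j+1}g_t'(x_i)^h$. Part~2 of Lemma~\ref{lem:known} reads $F(x)=\bE[\Pi_TF(Y_T)]$. On $\{\tau<T\}$, we apply the domain Markov property and the same identity started from $Y_\tau$. This gives
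\begin{equation}\label{eq:stopped}
F(x)=\bE[\Pi_\tau F(Y_\tau)].
\end{equation}
Next, set
\[
M_t=\Pi_t\,\Lambda_t^{-1}\exp\big(-(S(Y_t)-S(x))/\kappa\big),\qquad t\le\tau .
\]
Lemma~\ref{lem:residual} gives $\tilde\cD e^{-S/\kappa}=\cV e^{-S/\kappa}$. By It\^o's formula, $\mathrm dM_t=-\kappa^{-1/2}\,\partial_jS(Y_t)\,M_t\ud\mathsf B_t$ for $t<\tau$, and $M$ is continuous up to $\tau$. Both $\tau$ and $\partial_jS|_K$ are bounded, so $M_{t\wedge\tau}$ is a martingale. Define $\mathrm d\bQ=M_\tau\ud\bP$. Girsanov's theorem gives~\eqref{eq:tiltedSDE}, and~\eqref{eq:stopped} becomes~\eqref{eq:FK}.
\end{proof}

\subsection{Escape estimate}

Under $\bQ$, the process $Y$ has generator $\cP_0+\kappa\cP_1$ until $\tau$. Its drift is singular at the terminal point, so the usual stability estimate for small noise does not reach that far. In our parameterization the terminal point is reached in finite time. This lets us argue pathwise where~\cite{AHP26} sums over time intervals.

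\begin{prop}\label{prop:escape}
There are $\eta,c>0$ such that $\bQ[\tau<T]\le2e^{-c/\kappa}$ whenever $|x-x^0|\le\eta$ and $\kappa\le\eta$.
\end{prop}

\begin{proof}
We show that, for small $\eta$, we have $\tau=T$ on the event
\[
\Big\{\sqrt\kappa\sup_{t\le T_0+1}|\tilde{\mathsf B}_t|\le\eta\Big\},
\]
whose complement has probability at most $2\exp(-\eta^2/(2\kappa(T_0+1)))$.

Let $\rho\in(0,1)$ be small, with $6\rho\max_K|\partial_jS|\le1$. Pick $t_1<T_0$ such that $|y_{t_1}-y_{T_0}|\le\rho$. Near the compact set $y[0,t_1]\subset\fX_N$, the classical vector field is Lipschitz, and the drift of $Y$ differs from it by $O(\kappa)$. By Gr\"onwall's inequality, we can choose $\eta\le\rho/2$ so that, on our event,
\[
\tau>t_1,\qquad |Y_{t_1}-y_{T_0}|\le2\rho,\qquad\text{and hence}\qquad\delta_{t_1}\le4\rho .
\]
After time $t_1$, we use
\[
\mathrm d\delta_t=-\sqrt\kappa\ud\tilde{\mathsf B}_t+\Big(\frac{\kappa-4}{\delta_t}+\partial_jS(Y_t)\Big)\ud t .
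\]
As long as $\delta_t\le6\rho$, the drift is at most $-2/\delta_t$, and therefore
\begin{equation}\label{eq:trap}
\delta_t+2\int_{t_1}^t\frac{\mathrm ds}{\delta_s}\le\delta_{t_1}+2\eta\le5\rho .
\end{equation}
So $\delta_t$ cannot reach $6\rho$, and~\eqref{eq:trap} holds on all of $[t_1,\tau)$.

It follows that $\tau-t_1\le5\rho\int_{t_1}^\tau\delta_s^{-1}\ud s\le13\rho^2$. During this time, $Y^{j+1}$ moves by $2\int\delta_s^{-1}\ud s\le5\rho$, and $Y^j$ stays within $5\rho$ of $Y^{j+1}$. The other coordinates have bounded speed on $K$, so they move by $O(\rho^2)$. If $\rho$ was chosen small enough, then $\tau<T_0+1$ and $Y$ stays within $r/2$ of $y_{T_0}$ on $[t_1,\tau]$. This forces $\tau=T$.
\end{proof}

\subsection{The expansion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assertions about the coefficients were proved in Section~\ref{sec:formal}. We first prove~\eqref{eq:main} for $\beta=0$, by induction on $N$. For $N=1$ the error is zero, since $e^{U_\alpha/\kappa}\cZ_\alpha=x_2-x_1=A_\alpha$.

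Let $N\ge2$. By compactness, it suffices to work in a neighborhood of a given $x^0\in\fX_N$. We take $j$, $K$, $\tau$ and $\bQ$ as above. Let $\eps$ be small enough for Lemma~\ref{lem:residual} on $K$, and for the induction hypothesis on the compact set $\{\hat x:x\in K\}$. Write
\[
\mathcal R=(\cP_0+\kappa\cP_1+\cV)\tilde A^{[\eps]} .
\]
By It\^o's formula, $\Lambda_t\tilde A^{[\eps]}(Y_t)-\int_0^t\Lambda_s\mathcal R(Y_s)\ud s$ is a $\bQ$-local martingale on $[0,\tau)$. It is bounded and continuous up to $\tau$. Optional stopping and~\eqref{eq:FK} give
\[
(f-\tilde A^{[\eps]})(x)=\bE_{\bQ}\Big[\Lambda_\tau\,(f-\tilde A^{[\eps]})(Y_\tau)+\int_0^\tau\Lambda_s\,\mathcal R(Y_s)\ud s\Big].
\]
Since $\cV$ is bounded on $K$ and $\tau\le T_0+1$, the factor $\Lambda$ is bounded uniformly in $\kappa$. Using~\eqref{eq:residual}, we obtain
\[
|f-\tilde A^{[\eps]}|(x)\le C\Big(\sup_{K\cap\{\delta=0\}}|f-\tilde A^{[\eps]}|
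\;+\;\bQ[\tau<T]\,\big(1+\sup_Kf\big)\;+\;2^{-\eps/\kappa}\Big).
\]
By~\eqref{eq:face}, the first term is the error in~\eqref{eq:main} for $\hat\alpha$, which is exponentially small by induction. The second term is at most $e^{-c/\kappa+o(1/\kappa)}$ by Propositions~\ref{prop:escape} and~\ref{prop:apriori}. These bounds are uniform for $|x-x^0|\le\eta$. Multiplying by $\delta$ gives~\eqref{eq:main} for $\beta=0$ near $x^0$, which completes the induction.

For the derivatives, let $\mathcal E$ be the difference in~\eqref{eq:main}, considered on a closed ball in $\fX_N$. We now know that $e^{U_\alpha/\kappa}\cZ_\alpha$ is bounded there. Lemma~\ref{lem:harnack} and~\eqref{eq:gevrey} then give $\|\mathcal E\|_{C^{2l}}\le C_l\kappa^{-2l}$ for every $l$. The interpolation inequality
\[
\|\mathcal E\|_{C^l}\le C_l\,\|\mathcal E\|_{C^0}^{1/2}\,\|\mathcal E\|_{C^{2l}}^{1/2}
\]
yields~\eqref{eq:main} for all $\beta$.

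Finally, take $\eps\le1/(2C)$, with $C$ the Gevrey constant. Successive bounds $C^{k+1}k!\,\kappa^k$ then have ratio at most $1/2$ for $k\le\eps/\kappa$. So for each fixed $n$, the terms with $n<k\le\eps/\kappa$ sum to $O(\kappa^{n+1})$, and by Cauchy's estimates so do their derivatives. Thus $A_\alpha$ is the asymptotic series of $e^{U_\alpha/\kappa}\cZ_\alpha$, and it may be differentiated termwise.
\end{proof}

\subsection{Gaussian fluctuations}

\begin{proof}[Proof of Corollary~\ref{cor:CLT}]
Here $j$ is arbitrary. By Theorem~\ref{thm:main}, we have $\log\cZ_\alpha=-U_\alpha/\kappa-\frac12\log G_\alpha+O(\kappa)$ locally uniformly with all derivatives, which gives~\eqref{eq:drift}.

By part~3 of Lemma~\ref{lem:known}, the process $Y$ for multichordal $\SLE_\kappa$ therefore satisfies
\[
\mathrm dY_t=\big(\mathsf v(Y_t)+O(\kappa)\big)\ud t+\sqrt\kappa\,e_j\ud\mathsf B_t
\]
until it leaves a fixed compact neighborhood of $y[0,t_*]$ in $\fX_N$. Put $\mathsf B^*=1+\sup_{t\le t_*}|\mathsf B_t|$. Gr\"onwall's inequality gives $|Y_t-y_t|\le C\sqrt\kappa\,\mathsf B^*$ up to that time, so with probability tending to one there is no exit before $t_*$. Let $\xi$ be driven by the same Brownian motion. On the event of no exit, Taylor's formula for $\mathsf v$ and a second use of Gr\"onwall's inequality give
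\[
\sup_{t\le t_*}\big|\kappa^{-1/2}(Y_t-y_t)-\xi_t\big|\le C\sqrt\kappa\,(\mathsf B^*)^2 .
\]
The right side tends to zero in probability.
\end{proof}

\appendix
\section{Formal saddle-point integrals}

We record the classical facts on saddle-point series that were used in Section~\ref{sec:formal}. Let $\Psi(\lambda,u)$ be holomorphic near $(\lambda_0,\zeta_0)$, where $\zeta_0\in\bC^N$ is a nondegenerate critical point of $\Psi(\lambda_0,\cdot)$. Let $\zeta(\lambda)$ be its continuation. The holomorphic Morse lemma gives coordinates $u=\psi(\lambda,v)$ with $\psi(\lambda,0)=\zeta(\lambda)$ and
\[
\Psi(\lambda,\psi(\lambda,v))=\Psi(\lambda,\zeta(\lambda))-\tfrac12\textstyle\sum_rv_r^2 .
\]
For holomorphic $\varphi(\lambda,u)$, the \emph{formal integral} is
\begin{equation}\label{eq:formalint}
\big\langle\varphi\,e^{\Psi/\kappa}\big\rangle
=e^{\Psi(\lambda,\zeta(\lambda))/\kappa}\sum_{k\ge0}\frac{\kappa^k}{2^kk!}\,\Delta_v^k\big((\varphi\circ\psi)\det\partial_v\psi\big)\Big|_{v=0}.
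\end{equation}
We extend it linearly to functions $\varphi$ that are Laurent polynomials in $\kappa$.

\begin{lem}\label{lem:saddle}
The formal integral commutes with $\partial_\lambda$ and annihilates $\partial_{u_r}(\varphi e^{\Psi/\kappa})$. Moreover,
\[
\big\langle e^{\Psi/\kappa}\big\rangle=\pm\,e^{\Psi(\lambda,\zeta)/\kappa}\det\big(-\partial_u^2\Psi(\lambda,\zeta)\big)^{-1/2}\,B,
\]
where $B=\sum_kb_k\kappa^k$ is given by~\eqref{eq:EGB} with $\Psi$ in place of $\Phi$. The $b_k$ are holomorphic on a common neighborhood of $\lambda_0$, on which $|b_k|\le C^{k+1}k!$.
\end{lem}

\begin{proof}
Let $\Gamma_\lambda$ be the image under $\psi(\lambda,\cdot)$ of a small ball in $\bR^N$ centered at the origin. By Laplace's method, \eqref{eq:formalint} is the asymptotic expansion of
\[
(2\pi\kappa)^{-N/2}\int_{\Gamma_\lambda}\varphi\,e^{\Psi/\kappa}\ud u ,
\]
locally uniformly in $\lambda$. By holomorphy, it can be differentiated in $\lambda$.

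By Stokes' theorem, the integral of a $u$-derivative is a boundary term. So is the difference between the $\lambda$-derivative of the integral and the integral of the $\lambda$-derivative. On $\partial\Gamma_\lambda$, the factor $|e^{\Psi/\kappa}|$ is exponentially smaller than at $\zeta(\lambda)$, so boundary terms do not contribute to the expansion. This proves the first claim.

Expanding the same integral in linear coordinates gives the Wick formula~\eqref{eq:EGB}; see~\cite[Section~7.7]{Hor90}. Finally, Cauchy's estimates bound $\Delta_v^k\det\partial_v\psi$ at $v=0$ by $C^{k+1}(2k)!$, and $(2k)!\le4^k(k!)^2$.
\end{proof}

\end{document}
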